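# The Coherence of Stable Categories and Monads, Univalently

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when finitely many coherence laws suffice to describe a stable ∞-category, working in the simplicial model of univalent foundations. For univalent stable categories with at most $\kappa$ generators, a fixed finite number of laws suffices if and only if $\kappa<\aleph_\omega$. For countably many generators, the pentagon and one further law are enough. For $\aleph_n$ generators, the number required grows linearly with $n$. No infinite sums are assumed. We deduce a finite criterion for an exact monad to be homotopy coherent, in terms of its univalent Kleisli category.

## 1. Introduction

Monads on spectra and on chain complexes encode rings, localizations and descent data. The formal theory of monads [Str72] studies monads through adjunctions, and van der Weide [vdW25] developed it in univalent foundations. Two features of his development are our starting point: much of the work goes into coherence laws, and the naive Kleisli category must be replaced by a univalent one.

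The categories in that development have sets of morphisms. When morphisms form arbitrary types, the associator needs a pentagon, the pentagon needs a further law, and so on. Expressing this whole tower in type theory is a well-known difficulty [Alt26], so in practice one keeps a finite part. Following Stasheff, we call such a part an $A_k$-structure. An $A_3$-category is a *wild category*: it has an associator and no laws for it. An $A_4$-category also has the pentagon.

When does a finite part of the tower force the rest to exist? For arbitrary categories it never does, since for every prime $p$ there is an $A_{p-1}$-space with no $A_p$-structure [Sta63]. For univalent stable categories, we show that the answer is governed by the number of generators.

**Theorem 1.1.** *For an infinite cardinal $\kappa$, the following are equivalent.*

1. *There is a $k$ such that, for every univalent stable $A_k$-category with at most $\kappa$ generators, the underlying wild category is that of a stable ∞-category.*
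2. *$\kappa<\aleph_\omega$.*

Table 1 gives our bounds. We also prove uniqueness of the ∞-category and a corresponding theorem for exact functors. Together these show that an exact monad is homotopy coherent precisely when it has a univalent resolution with sufficiently many, but finitely many, coherences (Theorem 6.2).

| Generators | Sufficient | Not sufficient |
|---|---|---|
| $\aleph_0$ | $A_5$ | |
| $\aleph_n$ | $A_{2n+7}$ | $A_{n-1}$, for $n\ge4$ |
| $\aleph_\omega$ or more | none | every $A_k$ |

*Table 1. Coherences needed for stable categories.*

The positive results come from univalence. It identifies automorphism groups with loop spaces of the type of objects, so these groups are already fully coherent. In an additive category every morphism $f$ is recorded by the automorphism $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$. Automorphisms also carry an unwanted contribution from algebraic K-theory, which we remove by passing to an acyclic space.

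### Foundations

We interpret univalent foundations in simplicial sets [KL21]. Thus types are spaces, and choice and Whitehead's theorem are available. Every construction "for all $x$" is a construction in families over the space of all $x$. We write $\mathcal S$ and $\mathsf{Sp}$ for the ∞-categories of spaces and spectra, and we use standard ∞-category theory [Lur17]. Categories of interest are small relative to a fixed universe.

For each fixed $k$, the notion of a stable $A_k$-category can be written down in Book HoTT. We do not claim that our proofs can be carried out there, and they have not been formalized.

### Related work

Capriotti and Kraus [CK18] relate wild categories to finite parts of semi-Segal types. Wild category theory is developed further by Chen [Che25] and Hart [Har26]. The use of deloopings to obtain coherent groups in type theory appears in [BvDR18]. Riehl and Verity [RV16] show that an adjunction of ∞-categories yields a coherent monad.

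Our key computation, Proposition 3.6, is inspired by the comparison of stable K-theory with topological Hochschild homology [DM94] and by Scorichenko's use of elementary matrices [Sco00]. Those results start from a ring that is already coherent. We use the method to construct coherence.

The cardinals $\aleph_n$ enter through Mitchell's theorem on directed sets [Mit73]. Our counterexamples are modelled on the failure of Brown–Adams representability [Nee97, CKN01]. Triangulated categories without enhancements were found in [MSS07, RVdB20]. Our examples are univalent, have any prescribed finite amount of coherence, and are realizable on every countable set of objects.

### Overview

Section 2 fixes definitions. Section 3 constructs the acyclic space and proves the key computation. Sections 4 and 5 treat countably and uncountably many generators. Section 6 applies the results to monads, and Section 7 gives the counterexamples. Section 8 concludes.

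## 2. Preliminaries

Let $\Delta_k$ be the category of the ordinals $[0],\dots,[k]$ and injective monotone maps. We write composition in the usual order, as $g\circ f$.

**Definition 2.1.** Let $k\ge3$. An **$A_k$-category** is a functor $\mathsf C:\Delta_k^{op}\to\mathcal S$ subject to the following.

- The Segal maps $\mathsf C_j\to\mathsf C_1\times_{\mathsf C_0}\dots\times_{\mathsf C_0}\mathsf C_1$ are equivalences. This gives hom-spaces $\mathsf C(x,y)$, composition and an associator.
- There are identity morphisms, with paths $f\circ 1=f=1\circ f$.
- It is **univalent**: the canonical map $(x=y)\to(x\cong y)$ is an equivalence.

A **functor** of $A_k$-categories is a natural transformation that preserves identities up to homotopy.

We write $\mathsf C_{\le m}$ for the restriction to $\Delta_m$, and $\mathsf C|O$ for the full subcategory on a set $O\subseteq\pi_0\mathsf C_0$. An ∞-category $\mathcal C$ has a **skeleton** $\mathcal C_{\le k}$, given by $[j]\mapsto\mathrm{Fun}([j],\mathcal C)^\simeq$.

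For a space $P$, families of objects over $P$ and homotopy classes of families of morphisms form an ordinary category $h(\mathsf C^P)$. By univalence, the automorphism group of a family $E$ is $\pi_1(\mathrm{Map}(P,\mathsf C_0),E)$. Transport along such a loop acts on hom-spaces by composition.

**Definition 2.2.** An $A_k$-category is **weakly stable** if it has the following data.

- A zero object. Composites through it give every hom-space a base point $0$.
- Binary coproducts $x\oplus y$.
- An equivalence $\Sigma:\mathsf C_0\to\mathsf C_0$ and based loops $\sigma_x:S^1\to\mathsf C(x,\Sigma x)$ such that composition with $\sigma_x$ gives equivalences
$$\mathsf C(\Sigma x,z)\to\Omega\mathsf C(x,z)\quad\text{(S1)},\qquad \mathsf C(e,x)\to\Omega\mathsf C(e,\Sigma x)\quad\text{(S2)}.$$

A **fibre** of $f:y\to z$ is a morphism $i:w\to y$ with a path $f\circ i=0$ such that, for every $e$, the induced map from $\mathsf C(e,w)$ to the fibre of $\mathsf C(e,y)\to\mathsf C(e,z)$ is an equivalence. A weakly stable category is **stable** if every morphism has a fibre.

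A set of objects **generates** $\mathsf C$ if every object is obtained from it and $0$ by finitely many uses of $\oplus$, $\Sigma^{\pm1}$, retracts and existing fibres. A functor $F$ is **exact** if it preserves the zero object, coproducts and fibres, and each loop $F\sigma_x$ satisfies (S1).

These notions depend only on $\mathsf C_{\le3}$. We allow missing fibres because Kleisli categories usually lack them.

**Lemma 2.3.** *If $\mathsf C$ is weakly stable, then every $h(\mathsf C^P)$ is additive. Its addition agrees with concatenation of loops under any equivalence of the form (S1). Exact functors are additive.*

*Proof.* By (S1), hom-spaces and their spaces of sections are loop spaces. Hence freely homotopic based loops in them are based homotopic. We use this fact throughout.

It follows, using associativity, that (S1) gives the hom-sets of $h(\mathsf C^P)$ group structures natural in the target. Likewise (S2) gives group structures natural in the source. Since coproducts exist, the Eckmann–Hilton argument shows that these agree and are abelian. So $h(\mathsf C^P)$ is additive. Cogroup structures in an additive category are unique, which gives the second claim. A functor between additive categories that preserves finite coproducts is additive. ∎

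An ∞-category $\mathcal C$ is called weakly stable if its skeleton is. Its suspension is then an autoequivalence, and $y\mapsto(\mathrm{Map}(-,\Sigma^jy))_j$ is a fully faithful, limit-preserving functor $\mathcal C\to\mathrm{Fun}(\mathcal C^{op},\mathsf{Sp})$. So fibre sequences in $\mathcal C$ are cofibre sequences, and $\mathcal C$ is a stable ∞-category if all fibres exist.

Let $\langle\mathsf C_{\le m}\rangle$ be the ∞-category freely generated by $\mathsf C_{\le m}$, namely the coend of $\mathsf C_j\times[j]$ over $\Delta_m$. A functor $\langle\mathsf C_{\le m}\rangle\to\mathcal D$ is the same as a natural transformation $\mathsf C_{\le m}\to\mathcal D_{\le m}$.

**Problem 2.4.** *For an $A_k$-category $\mathsf C$ and $d+m+1\le k$, to extend $\mathsf C(-,-)$ to a functor $\langle\mathsf C_{\le d}\rangle^{op}\times\langle\mathsf C_{\le m}\rangle\to\mathcal S$.*

**Construction 2.5** (for Problem 2.4). Take simplices $\alpha:\mathsf C_a$ and $\beta:\mathsf C_b$ with $a\le d$ and $b\le m$. For nonempty $I\subseteq[a]$ and $J\subseteq[b]$, consider the space of simplices of shape $I\star J$ that restrict to $\alpha|I$ and $\beta|J$. It is contravariant in $I$ and $J$. By the Segal condition it is equivalent to $\mathsf C(\alpha_{\max I},\beta_{\min J})$.

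The maps $\max$ and $\min$ have fully faithful adjoints, so they are localizations of the posets of nonempty subsets. Our functor therefore descends uniquely to $[a]^{op}\times[b]$. This is compatible with injections of $[a]$ and $[b]$, and passing to coends gives the required functor. ∎

The construction is natural in functors of $A_k$-categories. For $\mathsf C=\mathcal C_{\le k}$ it is the restriction of $\mathrm{Map}_{\mathcal C}$, naturally in $\mathcal C$. Indeed, extensions to a join form the limit of the mapping spaces between its two parts.

**Definition 2.6.** The space $\mathsf{Real}_m(\mathsf C)$ of **realizations** consists of ∞-categories $\mathcal C$ with an equivalence $\mathcal C_{\le m}\simeq\mathsf C_{\le m}$. For a functor $F:\mathcal C_{\le k}\to\mathcal D_{\le k}$, the space $\mathsf{Lift}_m(F)$ consists of ∞-functors $G:\mathcal C\to\mathcal D$ with an equivalence $G_{\le m}\simeq F_{\le m}$.

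If $\pi_0\mathsf C_0$ is a directed union of sets $O_\lambda$, then
$$\mathsf{Real}_m(\mathsf C)\simeq\lim_\lambda\mathsf{Real}_m(\mathsf C|O_\lambda),\qquad \mathsf{Lift}_m(F)\simeq\lim_\lambda\mathsf{Lift}_m(F|O_\lambda).\tag{1}$$
This holds because each simplex of a nerve or skeleton involves only finitely many objects.

## 3. An Acyclic Space of Objects

We use three standard facts about acyclic spaces [HH79].

- **(P1)** A connected space $B$ has a map $B\to B^+$ with acyclic fibre such that $\pi_1B^+$ has no nontrivial perfect subgroup.
- **(P2)** If $A$ is acyclic and no fundamental group of $X$ has a nontrivial perfect subgroup, then $X\to\mathrm{Map}(A,X)$ is an equivalence.
- **(P3)** Every perfect subgroup of $\pi_1X$ is the image of $\pi_1A$ for some acyclic $A\to X$.

By (P2), every map from an acyclic space to $\mathrm{Map}(P,B^+)$ is homotopic to a constant. By (P3), no fundamental group of $\mathrm{Map}(P,B^+)$ has a nontrivial perfect subgroup.

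For this section, fix a weakly stable $A_k$-category $\mathsf C$ and objects $x_0,x_1,\dots$ of it.

**Definition 3.1.** Put $v_j=(x_0\oplus\dots\oplus x_j)^{\oplus3}$. Let $B_0\subseteq\mathsf C_0$ be the component of $0$. Define components $B_{j+1}$ and maps $s:B_j\to B_{j+1}$ recursively by
$$s(E)=\Sigma^{-1}E\oplus v_j.$$
Let $B=\operatorname{colim}B_j$, and let $T_j$ be the fibre of $B_j\to B^+$. We write $s$ also for the induced map $T_j\to T_{j+1}$, and put $T=\operatorname{colim}T_j$.

The space $T$ is the fibre of $B\to B^+$, so it is acyclic. Let $E_t$ be the object underlying $t:T_j$. We have a projection $p:E_{st}\to\Sigma^{-1}E_t$ and a loop of morphisms
$$\gamma_t(\tau)=\sigma(\tau)\circ p:E_{st}\to E_t\qquad(\tau:S^1).$$
If $y=x_i$ and $j\ge i$, then $v_j$ contains three copies of $y$. Let $\mathrm{in}_a:y\to E_{st}$ and $\mathrm{pr}_a:E_{st}\to y$, for $a=1,2,3$, be their inclusions and projections.

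**Lemma 3.2.** *Let $t:P\to T_j$, and let $n:\Sigma^{-1}E_t\to y$ be a morphism of $h(\mathsf C^P)$. The automorphism $u=1+\mathrm{in}_1\circ n\circ p$ of $E_{st}$ is induced by a loop in $\mathrm{Map}(P,T_{j+1})$ based at $st$.*

*Proof.* By univalence, $u$ is a loop in $\mathrm{Map}(P,B_{j+1})$. It suffices to show that its image in $\pi_1\mathrm{Map}(P,B^+)$ is trivial.

The automorphisms $e_{ab}=1+\mathrm{in}_a\circ\mathrm{pr}_b$, for $a\ne b$, satisfy $e_{ab}=[e_{ac},e_{cb}]$ when $a,b,c$ are distinct. They generate a perfect group, so their images are trivial. Since $u=[e_{12},\,1+\mathrm{in}_2\circ n\circ p]$, the image of $u$ is trivial too. ∎

The points $t$ and the morphisms $\gamma_t(\tau)$ form a graph of spaces that maps to $\mathsf C_{\le1}$. Let $\mathcal P$ be the ∞-category of presheaves on this graph. An object of $\mathcal P$ is a sequence of families $X_j:T_j\to\mathcal S$ with maps $S^1\times X_j(t)\to X_{j+1}(st)$, written $(\tau,n)\mapsto\tau\cdot n$.

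Construction 2.5 with $d=1$ gives a functor
$$h:\langle\mathsf C_{\le k-2}\rangle\to\mathcal P,\qquad (h_y)_j(t)=\mathsf C(E_t,y),\qquad \tau\cdot n=n\circ\gamma_t(\tau).$$

**Problem 3.3.** *To construct a stabilization functor $L:\mathcal P\to\mathrm{Fun}(T,\mathsf{Sp})$.*

**Construction 3.4** (for Problem 3.3). The fibre of the augmentation of $\Sigma^\infty_+S^1$ is $\Sigma^\infty S^1$. Restricting to it gives maps $\Sigma^\infty_+X_j(t)\to\Sigma^{-1}\Sigma^\infty_+X_{j+1}(st)$. For $t:T_j$, put
$$LX(t)=\operatorname*{colim}_{l\ge j}\ \Sigma^{-l}\Sigma^\infty_+X_l(s^{l-j}t).$$
These families are compatible with $s$, so they define a family of spectra over $T$. ∎

For $M:T\to\mathsf{Sp}$ and $t:T_j$, write $M_j(t)=\Omega^\infty\Sigma^jM(t)$. Giving $M$ is the same as giving pointed families $M_j$ with equivalences $M_j(t)\simeq\Omega M_{j+1}(st)$. The usual universal property of spectrification reads
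$$\mathrm{Map}(LX,M)\simeq\lim_j\ \prod_{t:T_j}\mathrm{Map}(X_j(t),M_j(t)).\tag{2}$$
The transition map $d$ sends $\varphi$ to the family whose value at $(t,n)$ is the loop
$$\tau\mapsto\varphi(st,\tau\cdot n)-\varphi(st,\mathrm{base}\cdot n).$$

Now let $F:\mathsf C\to\mathsf D$ be an exact functor of weakly stable $A_k$-categories, and let $z:\mathsf D$. Put $Z(E)=\mathsf D(FE,z)$. The spaces $Z(E_t)$ form an object $F^*h_z$ of $\mathcal P$. We define
$$Yy=Lh_y,\qquad Rz=LF^*h_z.$$
Naturality of Construction 2.5 gives a transformation $Y\to RF$ on $\langle\mathsf C_{\le k-2}\rangle$. From it we obtain a comparison map
$$c_{y,z}:\mathsf D(Fy,z)\to\mathrm{Map}(Yy,Rz).$$
When $F$ is the identity, this is the action of $Y$ on morphisms.

**Lemma 3.5.** *Let $M=Rz$. There are loop spaces $W_j$, independent of $t$, and additive equivalences $M_j(t)\simeq Z(E_t)\times W_j$. Under them, the canonical map $\iota:Z(E_t)\to M_j(t)$ is the inclusion of the first factor.*

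*Proof.* Let $W_j$ be the weak product, that is, the colimit of the finite products, of the spaces $\Omega^{l+1-j}Z(v_l)$ for $l\ge j$. Then $W_j\simeq\Omega Z(v_j)\times\Omega W_{j+1}$. Exactness of $F$ gives $\Omega Z(E_{st})\simeq Z(E_t)\times\Omega Z(v_j)$. Together they give equivalences
$$Z(E_t)\times W_j\simeq\Omega\big(Z(E_{st})\times W_{j+1}\big).$$
These define a family of spectra $M'$ over $T$. On the first factor the displayed map is composition with $F\gamma_t$. So by (2), the inclusions of the first factors define a map $M\to M'$.

The spaces $Z(E_{s^{l-j}t})$, pointed by $0$, form a prespectrum. Its associated spectrum is $M(t)$, because the transition maps in Construction 3.4 kill the added base points. Hence
$$\pi_*M(t)=\operatorname*{colim}_l\pi_{*+l}Z(E_{s^{l-j}t}).$$
An element of a homotopy group of $W_j$ has finite support, so it moves into the first factor after finitely many steps. Thus $M\to M'$ is an isomorphism on homotopy groups. Additivity follows from Lemma 2.3. ∎

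**Proposition 3.6.** *If $y=x_i$, then $c_{y,z}$ is an equivalence for every $z$.*

*Proof.* Put $H=Z(y)$ and $M=Rz$. For $j\ge i$, define
$$\Phi_j=\prod_{t:T_j}\mathrm{Map}(\mathsf C(E_t,y),M_j(t)),\qquad\Psi_j=\mathrm{Map}(T_j,H).$$
By (2), the target of $c_{y,z}$ is $\lim\Phi_j$. Define $a:\Psi_j\to\Phi_j$ by
$$a(\psi)(t,n)=\iota(\psi(t)\circ Fn).$$
The $j$-th component of $c_{y,z}(f)$ is $a$ applied to the constant function at $f$. Associativity gives $d\circ a\simeq a\circ s^*$.

For $\varphi:\Phi_{j+2}$, put $\varphi'=d\varphi$. Define $b:\Phi_{j+2}\to\Psi_j$ by
$$b(\varphi)(t)=\varphi'(st,\mathrm{pr}_1)_Z\circ F(\mathrm{in}_1),$$
where the subscript selects the first factor in Lemma 3.5. Since $\mathrm{pr}_1\circ\mathrm{in}_1=1$, we have $b\circ a\simeq(s^*)^2$.

We claim that $a\circ b\simeq d^2$. First, $\varphi'$ is additive in its morphism argument. Indeed, it is an equivalence (S1) followed by loop maps.

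Next we work over the space $P$ of all triples $(\varphi,t,n')$ with $t:T_j$ and $n':\Sigma^{-1}E_t\to y$. Let $u=1+\mathrm{in}_1\circ n'\circ p$, and take the loop supplied by Lemma 3.2. Transport along this loop, suitably oriented, acts as follows:

- on $\mathsf C(E_{st},y)$, by precomposition with $u$;
- on $Z(E_{st})$, by precomposition with $Fu$;
- on $W_{j+1}$, trivially.

The family $\varphi'$ is defined over all of $T_{j+1}$, so it commutes with transport. Apply this to $\mathrm{pr}_1$, and note that $\mathrm{pr}_1\circ u=\mathrm{pr}_1+n'\circ p$. Subtracting $\varphi'(st,\mathrm{pr}_1)$ from both sides gives a homotopy over $P$,
$$\varphi'(st,n'\circ p)\simeq\iota\big(b(\varphi)(t)\circ F(n'\circ p)\big).$$
Substitute $n'=n\circ\sigma(\tau)$ for $n:E_t\to y$. The left side becomes the loop defining $d^2\varphi(t,n)$. The right side becomes the loop corresponding to $\iota(b(\varphi)(t)\circ Fn)$. This proves the claim.

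The tower
$$\cdots\to\Phi_{i+4}\xrightarrow{b}\Psi_{i+2}\xrightarrow{a}\Phi_{i+2}\xrightarrow{b}\Psi_i$$
therefore has limit equivalent both to $\lim\Phi_j$ and to $\lim\Psi_j=\mathrm{Map}(T,H)$. Since $T$ is acyclic and $H$ is a loop space, (P2) shows that evaluation at a point is an equivalence $\mathrm{Map}(T,H)\to H$. Hence the composite
$$\lim\Phi_j\to\Phi_{i+2}\xrightarrow{b}\Psi_i\xrightarrow{\mathrm{ev}}H$$
is an equivalence. Its composite with $c_{y,z}$ is homotopic to the identity, so $c_{y,z}$ is an equivalence. ∎

## 4. Countably Many Generators

Call a map **null** if it is homotopic to a constant map.

**Theorem 4.1.** *Let $k\ge5$.*

1. *Let $\mathsf C$ be a countably generated weakly stable $A_k$-category. Then $\mathsf{Real}_{k-2}(\mathsf C)$ is nonempty, and $\mathsf{Real}_k(\mathsf C)\to\mathsf{Real}_{k-2}(\mathsf C)$ is null.*
2. *Let $\mathcal C$ and $\mathcal D$ be weakly stable ∞-categories with $\mathcal C$ countably generated, and let $F:\mathcal C_{\le k}\to\mathcal D_{\le k}$ be exact. Then $\mathsf{Lift}_{k-2}(F)$ is nonempty, and $\mathsf{Lift}_k(F)\to\mathsf{Lift}_{k-2}(F)$ is null.*

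*Proof.* In part 1 we take $F$ to be the identity. Call the sequence $(x_i)$ *dense* if $c_{y,z}$ is an equivalence for all $y$ and $z$.

*Step 1: a dense sequence gives part 1.* The map $Y:\mathsf C_{\le k-2}\to\mathrm{Fun}(T,\mathsf{Sp})_{\le k-2}$ is an equivalence on hom-spaces and preserves composition. It therefore preserves identities and induces equivalences on spaces of isomorphisms. By univalence it is an embedding on objects. By the Segal condition it identifies $\mathsf C_{\le k-2}$ with the skeleton of the full subcategory $\mathcal C^0$ on its image. This gives a point of $\mathsf{Real}_{k-2}(\mathsf C)$.

Given a point $\mathcal C$ of $\mathsf{Real}_k(\mathsf C)$, our fixed graph maps to $\mathcal C$. Restricting representable presheaves and applying $L$ gives an ∞-functor $\mathcal C\to\mathrm{Fun}(T,\mathsf{Sp})$ whose $(k-2)$-skeleton is $Y$. It is thus an equivalence $\mathcal C\simeq\mathcal C^0$ compatible with the identifications of skeleta. This equivalence is natural in the given point, so it is the required null-homotopy.

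*Step 2: a dense sequence gives part 2.* Here $Y$ and $R$ are ∞-functors on $\mathcal C$ and $\mathcal D$. The equivalence
$$\mathrm{Map}(Fy,-)\simeq\mathrm{Map}(Yy,R-)$$
is natural in $y:\langle\mathcal C_{\le k-2}\rangle$. The right side is functorial on all of $\mathcal C$ and is corepresentable. The Yoneda lemma gives an ∞-functor $G^0:\mathcal C\to\mathcal D$ extending $F_{\le k-2}$.

For a point $G$ of $\mathsf{Lift}_k(F)$, the same comparison is natural on all of $\mathcal C$. It gives an equivalence $G\simeq G^0$ compatible with $F_{\le k-2}$, naturally in $G$.

*Step 3: a generating sequence is dense.* By Proposition 3.6, a sequence that lists every isomorphism class is dense. So the theorem already holds for categories with countably many isomorphism classes.

Now let $(x_i)$ generate, and fix $y$ and $z$. Choose a countable set $O$ of isomorphism classes, closed under finite sums and $\Sigma^{\pm1}$, that contains all $x_i$ and all objects used to build $y$. In part 1, include $z$ as well.

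By the case just proved, $(\mathsf C|O)_{\le3}$ has a realization in part 1, and $(F|O)_{\le3}$ has a lift in part 2. The comparison maps and the operations that build $y$ depend only on 3-skeleta. We may therefore assume that we have ∞-categories and an exact ∞-functor.

In that situation, $Yy$ and $Rz$ are naturally the spectra associated with the pointed prespectra in Lemma 3.5. Spectrification commutes with finite limits, so $Y$ and $R$ are exact. Both sides of $c_{y,z}$ then turn sums and cofibre sequences in $y$ into products and fibre sequences, and both commute with loops in $z$.

Consequently, the objects $y$ for which $c_{y,-}$ is an equivalence are closed under sums, shifts, retracts and fibres. They include all $x_i$ by Proposition 3.6, so they include the chosen $y$. ∎

## 5. Uncountably Many Generators

We glue the realizations of finitely generated subcategories. A **CW-presheaf** on a poset $\Lambda$ is a presheaf of spaces built, in order of dimension, from cells $\Lambda(-,\lambda)\times D^i$. The next lemma is a homotopical form of the upper bound in [Mit73].

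**Lemma 5.1.** *If $\Lambda$ is directed and $|\Lambda|\le\aleph_n$, then the terminal presheaf is equivalent to a CW-presheaf of dimension at most $n+1$.*

*Proof.* For a directed subset $\Lambda'\subseteq\Lambda$, let $1_{\Lambda'}$ be the colimit of its representables. Its values are empty or contractible. We show by induction that $1_{\Lambda'}$ has dimension at most $n+1$ when $|\Lambda'|\le\aleph_n$. For $n=0$, take the telescope along a cofinal sequence.

For $n>0$, write $\Lambda'$ as the union of a continuous chain of directed subsets $\Lambda_\alpha$ of size at most $\aleph_{n-1}$. Choose models $A_\alpha\simeq1_{\Lambda_\alpha}$ of dimension at most $n$.

We construct an increasing chain of models $X_\alpha\simeq1_{\Lambda_\alpha}$, starting with $X_0=A_0$. Let $X_{\alpha+1}$ be the double mapping cylinder of cellular maps $X_\alpha\leftarrow A_\alpha\to A_{\alpha+1}$. The left map is an equivalence, so $X_{\alpha+1}\simeq1_{\Lambda_{\alpha+1}}$. At limit ordinals, take unions. Every added cell has dimension at most $n+1$, and the union of the chain is a model of $1_{\Lambda'}$. ∎

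**Lemma 5.2.** *Let $\Lambda$ be as in Lemma 5.1. Let $K^0\to K^1\to\dots\to K^{n+2}$ be presheaves of spaces on $\Lambda$. Suppose that every $K^1(\lambda)$ is nonempty and every map $K^i(\lambda)\to K^{i+1}(\lambda)$ is null. Then $\lim K^{n+2}$ is nonempty, and any two points of $\lim K^0$ become connected in it.*

*Proof.* Take the model $X$ from Lemma 5.1, so that $\lim K^i\simeq\mathrm{Map}(X,K^i)$. Its 0-skeleton maps to $K^1$.

Suppose that its $(i-1)$-skeleton maps to $K^i$. The boundary of each $i$-cell gives a sphere in some $K^i(\lambda)$, which becomes null in $K^{i+1}(\lambda)$. So the $i$-skeleton maps to $K^{i+1}$. Taking $i=n+1$ proves existence. The same induction constructs a homotopy between two given maps, on the $i$-skeleton with values in $K^{i+1}$. ∎

**Theorem 5.3.** *Let $m\ge3$ and $k\ge m+2n+4$. If $n=0$, it suffices that $k\ge m+2$.*

1. *Let $\mathsf C$ be a weakly stable $A_k$-category with at most $\aleph_n$ generators. Then $\mathsf C_{\le m}$ has a realization, which is a stable ∞-category if $\mathsf C$ is stable. Any two realizations of $\mathsf C$ are equivalent, compatibly with their $m$-skeleta.*
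2. *Let $\mathcal C$ and $\mathcal D$ be weakly stable ∞-categories, where $\mathcal C$ has at most $\aleph_n$ generators. For every exact $F:\mathcal C_{\le k}\to\mathcal D_{\le k}$, the functor $F_{\le m}$ lifts to an ∞-functor. Any two lifts of $F$ are equivalent, compatibly with their $m$-skeleta.*

*Proof.* The case $n=0$ is Theorem 4.1. In general, let $\Lambda$ be the poset of finite sets of generators, and let $O_\lambda$ be the set of isomorphism classes generated by $\lambda$. Put
$$K^i(\lambda)=\mathsf{Real}_{k-2i}(\mathsf C|O_\lambda).$$
Theorem 4.1 gives the hypotheses of Lemma 5.2, and (1) identifies the limits. Stability depends only on the 3-skeleton, so it passes to the realization. For part 2, use $\mathsf{Lift}_{k-2i}(F|O_\lambda)$ instead. ∎

## 6. Monads and Adjunctions

A **wild monad** on an ∞-category consists of the usual data and laws of a monad, where each law is a family of paths with no further coherence. Isomorphisms of wild monads are understood in the same way.

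**Definition 6.1.** Let $\mathcal C$ be a stable ∞-category. An **$A_k$-resolution** on $\mathcal C$ consists of

- a weakly stable $A_k$-category $\mathsf D$;
- an exact functor $F:\mathcal C_{\le k}\to\mathsf D$;
- for all $z:\mathsf D$, an object $Uz$ and a morphism $\varepsilon_z:FUz\to z$,

such that $g\mapsto\varepsilon_z\circ Fg$ is an equivalence $\mathrm{Map}(x,Uz)\to\mathsf D(Fx,z)$ for all $x$ and $z$.

The usual formulas make $UF$ a wild monad, and they use only 3-skeleta. Note that $\mathsf D$ is required to be univalent. When $F$ is essentially surjective, $\mathsf D$ is a univalent version of the Kleisli category, as in [vdW25, Section 6].

**Theorem 6.2.** *Let $\mathcal C$ be a stable ∞-category with at most $\aleph_n$ generators. Put $k=4n+11$, or $k=7$ if $n=0$. A wild monad on $\mathcal C$ underlies an exact homotopy coherent monad if and only if it is induced by an $A_k$-resolution.*

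*Proof.* An exact coherent monad has a stable Eilenberg–Moore category, whose skeleton gives a resolution.

Conversely, take a resolution, and replace $\mathsf D$ by the full subcategory on the image of $F$. Exactness of $F$ shows that this subcategory is weakly stable and is generated by the images of the generators of $\mathcal C$.

By Theorem 5.3(1), its $(2n+7)$-skeleton is realized by an ∞-category $\mathcal D$. By Theorem 5.3(2), $F_{\le3}$ lifts to an exact ∞-functor $G:\mathcal C\to\mathcal D$. If $n=0$, use the 5-skeleton instead.

The morphisms $\varepsilon_z$ exhibit a right adjoint of $G$, since their universal property concerns only hom-spaces and composition. This adjunction induces a homotopy coherent monad [RV16]. The monad is exact, because $G$ and its right adjoint preserve fibres and zero objects. Its underlying wild monad is computed from $G_{\le3}$ and $\varepsilon$, so it is the given one. ∎

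## 7. Stable Categories Without Realizations

Fix $k\ge3$, and put $g=k+1$. Let $\Lambda$ be the ordinal $\omega_g$, and let $\mathbb F$ be a field.

Mitchell's theorem [Mit73] says that, on a directed set of cofinality $\aleph_g$, the constant presheaf $\mathbb F$ has projective dimension $g+1$. So there is an exact sequence of presheaves of vector spaces on $\Lambda$,
$$0\to V\to G^0\to\dots\to G^g\to\mathbb F\to0,$$
whose class in $\mathrm{Ext}^{g+1}(\mathbb F,V)=\lim^{g+1}V$ is nonzero.

Let $Q$ be the linear category with objects $0,\dots,g$ and generating arrows $i+1\to i$ whose consecutive composites vanish. Its right modules are cochain complexes in degrees $0,\dots,g$. Let $S$ be the simple module at $0$. The representables form a finite resolution of $S$, and $\mathrm{RHom}_Q(S,M)$ is the complex $M$ itself.

Put $\mathcal A=\mathbb F\Lambda\otimes Q$, and let $\mathcal A_\lambda$ be the full subcategory on the objects $(\mu,i)$ with $\mu\le\lambda$. We use three $\mathcal A$-modules:

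- $G$, given by the complex $G^\bullet$;
- $X$, the constant presheaf with value $S$;
- $X_\lambda=\mathbb F\Lambda(-,\lambda)\otimes S$, which is perfect and agrees with $X$ on $\mathcal A_\lambda$.

We have
$$\mathrm{RHom}_{\mathcal A}(X,G)=\mathrm R\!\lim G^\bullet,\qquad \mathrm{RHom}_{\mathcal A}(X_\lambda,G)=\mathrm{RHom}_{\mathcal A_\lambda}(X,G)=G^\bullet(\lambda).$$

**Lemma 7.1.** *The restriction $\mathrm{Ext}^g_{\mathcal A}(X,G)\to H^g(G^\bullet(\lambda))=\mathbb F$ is zero.*

*Proof.* The triangle $V\to G^\bullet\to\mathbb F[-g]$ gives an exact sequence
$$\mathrm{Ext}^g_{\mathcal A}(X,G)\to\mathbb F\to{\lim}^{g+1}V.$$
The second map is injective by our choice of extension. ∎

Let $\mathcal E(\lambda)$ be the component of $1\in\mathbb F$ in the space $\mathrm{Map}_{D(\mathcal A_\lambda)}(X,G[g])$. It is a $K(V(\lambda),g)$, so it is $(g-1)$-connected. These spaces form a presheaf on $\Lambda$.

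For $e:\mathcal E(\lambda)$, extend $\mathcal A_\lambda$ by one object $w$, with
$$\hom(-,w)|_{\mathcal A_\lambda}=\mathrm{fib}(e),\qquad\hom(w,a)=0\ \ (a\in\mathcal A_\lambda),\qquad\hom(w,w)=\mathbb F.$$
Let $\mathcal D_e$ be the stable ∞-category of perfect modules over this one-point extension. It is functorial on the category of pairs $(\lambda,e)$, and the transition functors are exact and fully faithful.

Since $\mathcal E(\lambda)$ is simply connected, the set $O_\lambda$ of isomorphism classes of $\mathcal D_e$ is canonically independent of $e$. These sets form an increasing chain. Let $O$ be their union.

**Problem 7.2.** *To construct a stable $A_k$-category $\mathsf C$, with isomorphism classes $O$, such that each $\mathsf C|O_\lambda$ is equivalent to $(\mathcal D_e)_{\le k}$ for some $e:\mathcal E(\lambda)$.*

**Construction 7.3** (for Problem 7.2). Let $J$ be the category of tuples $\alpha=(o_0,\dots,o_j)$ in $O$ with $j\le k$, whose morphisms are inclusions of subtuples. Its nerve has dimension $k$. Let $|\alpha|$ be the least $\lambda$ such that all entries of $\alpha$ lie in $O_\lambda$. This defines a functor $J\to\Lambda$.

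The spaces $\mathcal E(|\alpha|)$ are $k$-connected, so their limit over $J^{op}$ is nonempty. Choose a point of it, with components $e(\alpha)$.

For a tuple $\beta$ of length $j+1$, let $\mathcal D_e(\beta)\subseteq\mathrm{Fun}([j],\mathcal D_e)^\simeq$ consist of the simplices whose vertices lie in the classes listed by $\beta$. The assignment
$$(\beta\to\alpha)\longmapsto\mathcal D_{e(\alpha)}(\beta)$$
is a functor on the twisted arrow category of $J$. By full faithfulness, it inverts the morphisms that change only $\alpha$.

The projection $(\beta\to\alpha)\mapsto\beta$ to $J^{op}$ is a cocartesian fibration whose fibres have initial objects. It is therefore the localization at those morphisms, and our functor descends to $J^{op}$. Taking the coproduct over tuples of each length gives a functor $\mathsf C:\Delta_k^{op}\to\mathcal S$.

Fix $\lambda$, and let $J_\lambda\subseteq J$ consist of the tuples in $O_\lambda$. The limit of $\mathcal E(|\alpha|)$ over $J_\lambda^{op}$ is connected, again because the spaces are $k$-connected and the nerve has dimension at most $k$. So our chosen point is homotopic on $J_\lambda$ to the restriction of any $e:\mathcal E(\lambda)$. The resulting compatible functors $\mathcal D_{e(\alpha)}\to\mathcal D_e$ identify $\mathsf C|O_\lambda$ with $(\mathcal D_e)_{\le k}$.

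Any finite set of classes lies in some $O_\lambda$, so $\mathsf C$ satisfies the Segal condition and is univalent. We choose identities, sums, suspensions and fibres on each component using these local models. Their universal properties persist in larger models, because the transition functors are exact. Thus $\mathsf C$ is a stable $A_k$-category. ∎

**Theorem 7.4.** *The category $\mathsf C$ has $\aleph_{k+1}$ generators. Every set of fewer than $\aleph_{k+1}$ objects lies in a realizable stable subcategory. However, $\mathsf{Real}_3(\mathsf C)$ is empty.*

*Proof.* The objects of $\mathcal A$, together with $w$, generate $\mathsf C$. The second statement follows from Construction 7.3 and the regularity of $\omega_g$.

Suppose that $\mathcal C$ realizes $\mathsf C_{\le3}$. Then $\mathcal C$ is stable, and it has the same homotopy category, suspension and fibre sequences as $\mathsf C$.

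The mapping spectra between objects of $\mathcal A$ are concentrated in degree zero, so these objects span a copy of $\mathcal A$. Restricting representables gives an exact functor $\rho:\mathcal C\to D(\mathcal A)$. It is an equivalence on mapping spectra whose source lies in the thick subcategory generated by $\mathcal A$.

The homotopy modules of $\rho(x)$ are determined by the homotopy category and its suspension. In particular, $\rho(w)$ has $\pi_0=X$ and $\pi_{g-1}=G$, and no other homotopy modules. Hence it is the fibre of some class $e'\in\mathrm{Ext}^g_{\mathcal A}(X,G)$.

Fix $\lambda$, and let $x$ be the object of $\mathsf C|O_\lambda$ given by the perfect module $X_\lambda$. It is built from objects of $\mathcal A$ by shifts and fibres, in $\mathsf C$ and hence in $\mathcal C$. Comparing homotopy modules gives $\rho(x)\simeq X_\lambda$. We obtain an exact sequence
$$\pi_0\mathrm{Map}(x,w)\longrightarrow\mathrm{Hom}(X_\lambda,X)=\mathbb F\xrightarrow{\ e'\ }\mathrm{Ext}^g(X_\lambda,G)=\mathbb F.$$
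By Lemma 7.1 the second map is zero, so the first is surjective.

The first map records the effect of a morphism $x\to w$ on $\pi_0$-modules, so it depends only on the homotopy category. We may therefore compute it in $\mathcal D_e$. There the same sequence holds with $e=1$ in place of $e'$, which forces the first map to be zero. This is a contradiction. ∎

*Proof of Theorem 1.1.* If $\kappa=\aleph_n$, apply Theorem 5.3 with $m=3$. If $\kappa\ge\aleph_\omega$, then Theorem 7.4 gives, for every $k$, a counterexample with fewer than $\kappa$ generators. ∎

## 8. Conclusion

Univalence supplies the missing coherences of a stable category, provided that the number of given coherences is large enough for the number of generators. A uniform finite bound exists exactly below $\aleph_\omega$. Below that cardinal, the univalence of the Kleisli category turns finitely many laws into a homotopy coherent monad.

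Several questions remain. For $n\ge4$, the least sufficient $k$ for $\aleph_n$ generators lies between $n$ and $2n+7$, and we have not determined it. Our proofs use the plus construction and Whitehead's theorem, and it would be useful to know which parts hold in every ∞-topos. Finally, stability is used to make natural maps additive, and we do not know whether the results extend to unstable theories such as groups and rings.
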